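\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\on}{\operatorname{ON}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\princ}{\ensuremath{\mathcal{P}}}
\newcommand{\agent}{\ensuremath{\mathcal{A}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Delegated Online Search:\\ The Power of a Second Proposal, and Sharp Bounds for One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online delegation, a self-interested \emph{agent} $\agent$ inspects $n$ independent random options one by one and decides on the spot which of them to propose. A \emph{principal} $\princ$ commits in advance to a rule for accepting proposals. Braun, Hahn, Hoefer and Schecker proved that $\princ$ can secure only a $\Theta(1/n)$ fraction of the value of searching herself, and only $\Theta(k/n)$ if $\agent$ has $k$ proposals and her rule is deterministic.

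We show that randomization removes the dependence on $n$ as soon as $k=2$. With two proposals, $\princ$ can obtain $1/2$ of the value of optimal online search and $1/3$ of the value of the best option in hindsight, and both constants are optimal. For every $2\le k\le n$, the optimal ratio against online search is $1/(2-k/n)$ up to an additive $1/n$. A ratio of $1/(2e)$ is possible without any knowledge of the utilities of $\agent$.

For a single proposal, we close the three gaps in the parameterized bounds of Braun et al.\ and determine the leading constants. If the utilities of $\agent$ vary by a factor of at most $\alpha$, the optimal ratio is $(1+o(1))\ln\ln\alpha/\ln\alpha$. It is $(2+o(1))/\sqrt{\alpha}$ if $\princ$ sees only her own value of a proposal. The same two formulas hold with $\beta$ in place of $\alpha$ if the utilities of the two parties are proportional up to a factor $\beta$.
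\end{abstract}

\section{Introduction}

A \emph{principal} $\princ$ who cannot search a market herself has to rely on an \emph{agent} $\agent$, whose preferences may differ from hers. She cannot pay him. All she can do is announce which of his proposals she will accept. If $\agent$ sees all options before he proposes one, this is enough to recover half the expected value of her best option~\cite{KK18}.

Things change when options expire, as job candidates and investment opportunities do. Now $\agent$ may let an option that is excellent for $\princ$ pass in silence, because he hopes for a later one that is better for him. Braun, Hahn, Hoefer and Schecker~\cite{BHHS} introduced this online model. Their central result is that the approximation ratio drops to $\Theta(1/n)$ for $n$ options. They also show that $k$ proposals raise it only to $\Theta(k/n)$, restricting themselves for simplicity to deterministic acceptance rules.

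This restriction turns out to be decisive. If $\princ$ sometimes rejects an option she likes, she can reward $\agent$ for having shown it to her by letting him choose one of the later options. The reward can be set to exactly what he would have gained by staying silent. It then does not make waiting more attractive in earlier rounds, and the same device works in all rounds at once. This leads to constant ratios with two proposals. We determine these constants, and then return to a single proposal to settle the bounds that were left open in~\cite{BHHS}.

\subsection{Model}

We use the model of~\cite{BHHS}. In round $i\in[n]$, an option $O_i$ is drawn independently from a known distribution with finite support $\Omega_i$. The sets $\Omega_i$ are disjoint. Option $\omega$ has probability $p_\omega>0$, utility $a_\omega\ge0$ for $\agent$, and utility $b_\omega\ge0$ for $\princ$. After seeing $O_i$, the agent proposes it or discards it for good. He can make at most $k$ proposals and cannot misrepresent an option. If $\princ$ accepts a proposal, the game ends and both parties receive their utilities. A rejected option is lost, and both receive $0$ if nothing is ever accepted.

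Before the game, $\princ$ commits to an \emph{action scheme}. It specifies an acceptance probability for each option and each history of earlier proposals. It is \emph{deterministic} if all these probabilities are $0$ or $1$. The agent plays a best response, which we may take to be deterministic, and breaks ties in favor of $\princ$. To prove a guarantee for $\princ$ it therefore suffices to analyze one best response.

Proposals are \emph{conscious} unless we say otherwise, which means that the scheme can depend on the identity of an option. A \emph{class} is the set of all options of one round with a given utility for $\princ$. With \emph{semi-oblivious} proposals, $\princ$ observes only the class of a proposed option. With \emph{oblivious} proposals, she must in addition choose her scheme without knowing the values $a_\omega$.

There are two benchmarks: the expected utility $\on$ of an optimal online search by $\princ$ herself, and the offline value $\opt=\E[\max_i b_{O_i}]$. We assume $\opt>0$. The prophet inequality~\cite{KS77} states that $\opt/2\le\on\le\opt$.

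For a set $F$ of options, let $W_i(F)$ be the value of $\agent$ from round $i$ on if he has one proposal and exactly the options in $F$ are accepted. Thus $W_{n+1}(F)=0$ and
\begin{equation}\label{eq:W}
W_i(F)=W_{i+1}(F)+\sum_{\omega\in F\cap\Omega_i}p_\omega\bigl(a_\omega-W_{i+1}(F)\bigr)^+ .
\end{equation}
He attains this value by proposing the first option that arrives from
\[
F^+=\bigcup_{i}\{\omega\in F\cap\Omega_i \mid a_\omega\ge W_{i+1}(F)\}.
\]

\begin{example}
Round 1 offers $(a,b)=(1,4)$ with probability $1/4$, and round 2 offers $(16,4)$ with probability $1/4$. Otherwise both utilities are $0$. Suppose $\princ$ accepts either valuable option with probability $1/2$. With one proposal, $\agent$ conceals the first option: proposing is worth $1/2$ to him and waiting is worth $2$.

Now let $\princ$ promise that, if she rejects the first option, she will accept the second with probability $3/4$. Proposing is then worth $\frac12+\frac12\cdot\frac34\cdot4=2$, so $\agent$ is willing to do it. His value at the start of the game is still $2$. Hence the promise would not disturb his incentives in any additional rounds placed before these two.
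\end{example}

\subsection{Contribution}

Table~\ref{tab:results} lists our results next to the best previous bounds known to us.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
Setting & Braun et al.~\cite{BHHS} & This paper\\
\midrule
$k=1$ & $\Theta(1/n)$ & exactly $1/n$, also for IID options\\
$2\le k\le n$, against $\on$ & $\Theta(k/n)$, deterministic & $1/(2-k/n)$ up to an additive $1/n$\\
$2\le k=o(n)$, against $\opt$ & $\Theta(k/n)$, deterministic & $1/3+o(1)$\\
$k\ge2$, oblivious, against $\opt$ & -- & at least $1/(2e)$\\
\midrule
$k=1$, $\alpha$, conscious & $\Theta(\log\log\alpha/\log\alpha)$ & $(1+o(1))\ln\ln\alpha/\ln\alpha$\\
$k=1$, $\alpha$, semi-oblivious & $\Omega(1/(\sqrt\alpha\log\alpha))$, $O(1/\sqrt\alpha)$ & $(2+o(1))/\sqrt\alpha$\\
$k=1$, $\beta$, conscious & $\Omega(1/\log\beta)$, $O(\log\log\beta/\log\beta)$ & $(1+o(1))\ln\ln\beta/\ln\beta$\\
$k=1$, $\beta$, semi-oblivious & $\Omega(1/\beta)$, $O(1/\sqrt\beta)$ & $(2+o(1))/\sqrt\beta$\\
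\bottomrule
\end{tabular}
\caption{Worst-case approximation ratios. Our bounds for $k=1$ hold against both benchmarks.}
\label{tab:results}
\end{table}

Section~\ref{sec:multi} contains the main result. For $2\le k\le n$ and $n\ge3$, the best guarantee against $\on$ lies between
\[
\frac{n-2}{2n-k-2}\qquad\text{and}\qquad\frac{n-1}{2n-k-1}.
\]
Thus the second proposal lifts the ratio from $1/n$ to $1/2$, and a further constant gain requires $\Omega(n)$ proposals. A second scheme obtains $\opt/3$ with two proposals. This is optimal, and it is more than the $\opt/4$ implied by the prophet inequality. A variant obtains $\opt/(2e)$ with oblivious proposals. None of these guarantees needs an assumption on the utilities.

Sections~\ref{sec:alpha} and~\ref{sec:beta} treat a single proposal. One analysis covers both the discrepancy $\alpha$ of the agent's utilities and the misalignment $\beta$ between the parties. It gives matching bounds, including leading constants, for conscious and semi-oblivious proposals. Here deterministic schemes are asymptotically optimal among all schemes.

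Beyond the additive $1/n$ above, two constants remain undetermined: the one against $\opt$ when $k$ is linear in $n$, and the one for $k\ge2$ when $\princ$ does not see the agent's utilities.

\subsection{Related Work}

The theory of delegation goes back to Holmstr\"om~\cite{Hol84}, and Armstrong and Vickers~\cite{AV10} formulated it for a choice among random projects. Kleinberg and Kleinberg~\cite{KK18} obtained approximation guarantees from prophet inequalities. Later work added probing constraints~\cite{BD21} and, most recently, gave improved bounds for matroids and downward-closed constraints~\cite{ABHM26a,ABHM26b}. See~\cite{HS25} for an overview. In these models the agent can postpone his proposal until his search is over.

The closest work is~\cite{BHHS}, and we take several ideas from it: forcing proposals in chosen rounds by the threat of rejecting everything, grouping options by the agent's utility, and hard instances with steeply growing or hidden agent utilities. Its impossibility result for $k$ proposals concerns deterministic schemes, so it is consistent with our theorems.

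Guo and Shmaya~\cite{GS23} study a static, prior-free problem in which the agent may hide projects. Their principal benefits from randomizing over several proposed projects while promising the agent what he could have obtained from a single one. Our compensation is a sequential counterpart of this idea, and tracking a promised continuation value is standard in dynamic contracting~\cite{SS87}. We also use the familiar split of a value into a threshold and a surplus~\cite{SC84}. The subsampling step for oblivious proposals comes from contention resolution; see Livanos~\cite{Liv21}, including the variant credited there to Vondr\'ak.

\section{Multiple Proposals}\label{sec:multi}

\subsection{A Tight Bound}

We first fix the baseline. With one proposal, $\princ$ obtains $\opt/n$ by accepting everything in the round of largest expected utility and nothing else~\cite{BHHS}. A variant of the instance in~\cite{BHHS} shows that even the constant is optimal.

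\begin{proposition}
For $k=1$, every $n$ and every $\delta>0$, there is an IID instance in which no action scheme obtains more than $(1/n+\delta)\on$.
\end{proposition}

\begin{proof}
In each round, option $j\in[m]$ has probability $p$ and utilities $(a,b)=((m/p)^j,1)$. The remaining probability goes to $(0,0)$. Let $\varphi_{ij}$ be the acceptance probability of option $j$ in round $i$. If $\agent$ proposes $j$ in round $i$, then $(m/p)^j\ge p\,\varphi_{i'j'}(m/p)^{j'}$ for all $i'>i$ and all $j'$, since he could wait for that option. So $\varphi_{i'j'}\le1/m$ whenever $i'>i$ and $j'>j$. Each of the $n+m-1$ diagonals of $\varphi$ therefore contains at most one proposed entry larger than $1/m$, and $\princ$ obtains at most $p(n+m-1)+pn$. On the other hand, $\on\ge nmp(1-nmp)$. Choose $m$ large and then $p$ small.
\end{proof}

A second proposal changes the picture.

\begin{theorem}\label{thm:main}
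For $n\ge3$ and $2\le k\le n$, every instance has an action scheme with expected utility at least $\frac{n-2}{2n-k-2}\cdot\on$ for $\princ$. In particular, two proposals suffice to obtain $\on/2$.
\end{theorem}

The scheme makes $\agent$ reveal the option that $\princ$ would have picked herself. It holds his continuation value to a fraction $f$ of what he would get from a free choice, which leaves room to compensate him. Spare proposals are spent on rounds in which proposing is mandatory.

An optimal online search by $\princ$ takes the first option from some set $Q$. For $\omega\in Q\cap\Omega_i$, let $u_\omega=p_\omega b_\omega\Pr[O_1,\dots,O_{i-1}\notin Q]$, so that $\on=\sum_{\omega\in Q}u_\omega$. Write $W_i=W_i(Q)$ and
\[
\theta=\frac{k-2}{n-2},\qquad f=\frac1{2-\theta}=\frac{n-2}{2n-k-2}.
\]
Call $\omega\in Q\cap\Omega_i$ \emph{low} if $a_\omega<fW_{i+1}$, and \emph{high} otherwise. Round $n$ has no low options. Let $S$ consist of round $n-1$ and the $k-2$ rounds in $[n-2]$ whose low options have the largest total weight $u$. Then the rounds in $S$ carry at least a $\theta$ fraction of the weight of all low options.

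The scheme starts in phase 1. To \emph{quit} means to reject all further proposals.

\begin{itemize}
\item \emph{Phase 1, round $i\in S$.} If there is no proposal, quit. Reject a proposal outside $Q$ and stay in phase 1. Accept a low option. Accept a high option with probability $f$, and quit if it is rejected.
\item \emph{Phase 1, round $i\notin S$.} If there is no proposal, stay in phase 1. Reject a proposal outside $Q$ and quit. Accept $\omega\in Q$ with probability $q_\omega$, where $q_\omega=f$ if $\omega$ is high and $q_\omega=1-f$ if it is low. If $\omega$ is rejected, enter phase 2.
\item \emph{Phase 2, after rejecting $\omega\in\Omega_i$.} If the next proposal is in $Q$, accept it with probability
\[
r_\omega=\frac{(fW_{i+1}-q_\omega a_\omega)^+}{(1-q_\omega)W_{i+1}},
\]
where $r_\omega=0$ if the numerator is $0$. Reject everything else.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
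We first check that $r_\omega\le1$. For a low option the denominator is $fW_{i+1}$. For a high option we have $f(W_{i+1}-a_\omega)\le f(1-f)W_{i+1}\le(1-f)W_{i+1}$.

Next, $\agent$ has enough proposals. While phase 1 lasts, he has proposed exactly in the past rounds of $S$. So he has at least two proposals left in each round $i\le n-1$, and one in round $n$, where $W_{n+1}=0$. Phase 2 is thus worth $r_\omega W_{i+1}$ to him, and proposing $\omega\in Q$ in a round $i\notin S$ gives him
\begin{equation}\label{eq:comp}
q_\omega a_\omega+(1-q_\omega)r_\omega W_{i+1}=\max\{q_\omega a_\omega,\;fW_{i+1}\}.
\end{equation}

Let $V_i$ be his optimal value at the start of round $i$ in phase 1. We show $V_i\le fW_i$ by backward induction, starting from $V_{n+1}=0$. If $O_i\notin Q$, no action gives him more than $V_{i+1}\le fW_{i+1}$. If $O_i=\omega$ is low, then $a_\omega<fW_{i+1}$, and again no action gives more than $fW_{i+1}$. If $\omega$ is high, no action gives more than $f\max\{a_\omega,W_{i+1}\}$. Taking expectations and using~\eqref{eq:W} yields $V_i\le fW_i$.

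By~\eqref{eq:comp}, proposing an option of $Q$ in a round outside $S$ is at least as good as waiting. In a round of $S$, not proposing gives $0$. So it is a best response to propose, during phase 1, in all rounds of $S$ and otherwise exactly the options of $Q$. Then the first option of $Q$ to arrive is proposed in phase 1. It is accepted with probability $f$ if it is high, $1$ if it is low and in a round of $S$, and $1-f$ otherwise. Hence $\princ$ collects an $f$ fraction of the high weight, and a fraction of at least $\theta+(1-\theta)(1-f)=f$ of the low weight.
\end{proof}

\begin{remark}
If all $a_\omega$ are positive, the ratio $1/2$ does not depend on tie-breaking. Take $S=\emptyset$ and $q_\omega=1/2-\delta$, and replace $f$ in the formula for $r_\omega$ by $f_i=1/2+\delta(n-i)/n$. The same induction gives $V_i\le f_iW_i$. Since $f_i>f_{i+1}$, the agent strictly prefers to propose the first option of $Q$, and $\princ$ obtains $(1/2-\delta)\on$.
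\end{remark}

For the matching bound, let $\agent$ care only about the last round. Any probability that $\princ$ reserves for that round is then unavailable in the earlier ones.

\begin{theorem}\label{thm:upper}
Let $n\ge3$ and $\delta>0$. For $2\le k\le n$, there is an instance in which no action scheme obtains more than $\bigl(\frac{n-1}{2n-k-1}+\delta\bigr)\on$. For $2\le k\le n-1$, there is an instance in which no action scheme obtains more than $\bigl(\frac{n-2}{3n-k-5}+\delta\bigr)\opt$.
\end{theorem}

\begin{proof}
Each round has a \emph{good} option of probability $p$, and otherwise a \emph{null} option $(0,0)$. The good option has $(a,b)=(0,1/p)$ in rounds $i<n$ and $(a,b)=(1/p,(n-k)/p)$ in round $n$. Taking the first good option shows $\on\ge(1-np)(2n-k-1)$.

Fix a scheme and a deterministic best response with at most $k$ proposals. The \emph{null run} is the play in which $O_1,\dots,O_{n-1}$ are null. Let $S\subseteq[n-1]$ be the set of rounds in which $\agent$ proposes in this run, as long as he is rejected. Let $f$ be the probability that $O_n$ is accepted, given the null run and that $O_n$ is good. If $f>0$, then $|S|\le k-1$.

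Let $i\in[n-1]\setminus S$. Suppose that the first good option arrives in round $i$, that the game is still running, and that $\agent$ proposes it. Let $q_i$ be its acceptance probability. His expected utility is at most $(1-q_i)\E[a_{O_n}]=1-q_i$. He could instead discard the option and continue as in the null run, which is worth at least $(1-p)^nf\ge f-np$. Hence $q_i\le1-f+np$.

Given that a good option arrives, it is preceded by another one with probability at most $np$. So the utility of $\princ$ is at most
\[
|S|+(n-1-|S|)(1-f)+(n-k)f+O(n^2p)\le n-1+O(n^2p).
\]
Letting $p\to0$ proves the first claim.

For the second claim, take this instance with $n-1$ rounds and put in front of it a round with the sure option $(0,n-2)$. If that option is accepted, $\princ$ obtains $n-2$. Otherwise the bound above applies to the remaining game and gives $n-2+O(n^2p)$. As $p\to0$, the value $\opt$ tends to $(n-2)+(2n-k-3)$.
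\end{proof}

The two ratios against $\on$ in Theorems~\ref{thm:main} and~\ref{thm:upper} both lie in $[\frac{n}{2n-k}-\frac1n,\frac{n}{2n-k}]$.

\subsection{Extensions}

We now turn to the offline benchmark, first for conscious and then for oblivious proposals. Both results use the following scheme with two proposals.

Fix sets of options $E\subseteq F$ and a number $\kappa\in[0,1]$. Let
\[
x_i=\Pr[O_i\in E],\qquad g_i=\kappa\prod_{j>i}(1-x_j)\quad(0\le i\le n).
\]
If the first proposal is outside $E$, reject it and quit. If it is $\omega\in E$, accept it with probability $q_\omega$. After rejecting it, accept the second proposal if and only if it is in $F$. Reject any further proposals.

\begin{lemma}\label{lem:ic}
Suppose that for all $i$ and $\omega\in E\cap\Omega_i$ we have $q_\omega\le1-g_{i-1}$ if $\omega\in F^+$, and $q_\omega\le g_i$ otherwise. Then it is a best response to propose the first option of $E$ and, after a rejection, the next option of $F^+$.
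\end{lemma}

\begin{proof}
Write $W_i=W_i(F)$, and let $V_i$ be the value of $\agent$ in round $i$ if he has not yet proposed. We show $V_i\le(1-g_{i-1})W_i$ by backward induction, starting from $V_{n+1}=0$. Let $W=W_{i+1}$. Proposing $\omega\in E\cap\Omega_i$ gives $W+q_\omega(a_\omega-W)$. For $\omega\notin F^+$ this lies between $(1-g_i)W$ and $W$. For $\omega\in F^+$ it lies between $W$ and $W+(1-g_{i-1})(a_\omega-W)$. In both cases it is at least $V_{i+1}$, so proposing is optimal. By~\eqref{eq:W} and $g_{i-1}=(1-x_i)g_i$,
\[
V_i\le(1-x_i)(1-g_i)W+x_iW+(1-g_{i-1})(W_i-W)=(1-g_{i-1})W_i.\qedhere
\]
\end{proof}

\subsubsection{Offline Benchmark}

\begin{theorem}\label{thm:third}
For $k\ge2$, every instance has an action scheme with expected utility at least $\opt/3$ for $\princ$.
\end{theorem}

By Theorem~\ref{thm:upper}, the constant is optimal whenever $k=o(n)$. We use the scheme above with equality in the conditions of Lemma~\ref{lem:ic}, and analyze the best response given there. Let $s_i=\prod_{j<i}(1-x_j)$ and $s=s_{n+1}$. Let $m_i$ be the probability that at the start of round $i$ one proposal has been rejected and nothing has been accepted. Then $A_i=s_i+m_i$ is the probability that nothing has been accepted before round $i$, and $N=A_{n+1}$ is the probability that nothing is ever accepted. Given that $\omega\in E\cap\Omega_i$ arrives, it is accepted with probability
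\begin{equation}\label{eq:acc}
\begin{cases}
s_ig_i\ge\kappa s&\text{if }\omega\notin F^+,\\
s_i(1-g_{i-1})+m_i=A_i-\kappa s\ge N-\kappa s&\text{if }\omega\in F^+.
\end{cases}
\end{equation}

We want to choose $\kappa$ so that the two lower bounds agree. To handle an atom at the threshold, we average over two schemes with the same $F$ and $\kappa$. Fix $\omega^*\in F$. Let $E=F$ with probability $\lambda$ and $E=F\setminus\{\omega^*\}$ otherwise, where $\agent$ is told the outcome before the game. A bar denotes the expectation over this choice.

\begin{lemma}\label{lem:balance}
If $\bar s\ge1/3$, there is $\kappa\in[0,1]$ with $\bar N=2\kappa\bar s$. For this $\kappa$, every option that is surely in $E$ is accepted with probability at least $\bar N/2$ given that it arrives.
\end{lemma}

\begin{proof}
The second claim follows by averaging~\eqref{eq:acc}. Since $\bar N\ge0$ is continuous in $\kappa$, for the first claim it suffices to show $\bar N\le2\bar s$ at $\kappa=1$.

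Let $h_i=\Pr[O_i\in E\cap F^+]$, $l_i=x_i-h_i$, and $\sigma_i=\prod_{j\ne i}(1-x_j)$. For $\kappa=1$ we have $s_ig_i=\sigma_i$ and $s_ig_{i-1}=s$, so
\[
m_{i+1}=(1-\Pr[O_i\in F^+])\,m_i+l_i(s_i-\sigma_i)+h_is.
\]
We take expectations. The number $\Pr[O_i\in F^+]$ is not random and is at least $\bar h_i$. Only the round of $\omega^*$ has random data, so at most one of $l_i$ and $s_i-\sigma_i$ is random. For the same reason $\bar s_{i+1}=(1-\bar x_i)\bar s_i$ and $\bar\sigma_i=\bar s/(1-\bar x_i)$. Finally, $\E[h_is]\le\bar h_i\bar s$, because including $\omega^*$ cannot decrease $h_i$ or increase $s$. Together, these facts give
\[
\delta_i:=\bar A_i-\bar A_{i+1}\ge\bar h_i(\bar A_i-\bar s)+\frac{\bar l_i\,\bar s}{1-\bar x_i}.
\]

Suppose that $\bar N>2\bar s$. Then $\bar A_i-\bar s\ge\delta_i+\bar s$, and therefore
\[
(1-\bar h_i)\,\delta_i\ge\bar s\Bigl(\bar h_i+\frac{\bar l_i}{1-\bar x_i}\Bigr)=(1-\bar h_i)\,\frac{\bar s\,\bar x_i}{1-\bar x_i}.
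\]
As $\bar h_i\le\bar x_i<1$, we get $\delta_i\ge\bar s\ln\frac1{1-\bar x_i}$. Summing over $i$ yields $1-\bar N\ge\bar s\ln(1/\bar s)$, so $1>\bar s(2+\ln(1/\bar s))$. The right-hand side increases on $(0,1]$ and equals $(2+\ln3)/3>1$ at $\bar s=1/3$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
Let $T(t)=\sum_\omega p_\omega(b_\omega-t)^+$. Then $\opt\le t+T(t)$ for all $t\ge0$. Suppose that all options of $F$ have $b_\omega\ge t$, that all options with $b_\omega>t$ are surely in $E$, and that $\bar s\ge1/3$. Splitting $b_\omega$ into $t$ and $b_\omega-t$, Lemma~\ref{lem:balance} shows that the average utility of $\princ$ is at least
\begin{equation}\label{eq:split}
t(1-\bar N)+\frac{\bar N}2\,T(t)=t-\bar N\Bigl(t-\frac{T(t)}2\Bigr).
\end{equation}

Let $t_0>0$ solve $T(t_0)=2t_0$, and let $G=\{\omega\mid b_\omega>t_0\}$. If with probability at least $1/3$ no option of $G$ arrives, take $E=F=G$ and $t=t_0$. Then~\eqref{eq:split} equals $t_0\ge\opt/3$.

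Otherwise, sort $G$ by non-increasing $b_\omega$. Let $F$ be the shortest prefix for which the probability of no arrival is below $1/3$. Let $\omega^*$ be its last option, let $t=b_{\omega^*}$, and choose $\lambda$ so that $\bar s=1/3$. Then $\bar N\le2/3$, and $T(t)\le2t$ because $t>t_0$. So~\eqref{eq:split} is at least $(t+T(t))/3\ge\opt/3$. One of the two schemes is at least as good as their average.
\end{proof}

\subsubsection{Oblivious Proposals}

For $\kappa=1/2$, the choice $q_\omega=g_i$ satisfies both conditions of Lemma~\ref{lem:ic}. So $\princ$ does not need to know which options lie in $F^+$.

\begin{theorem}\label{thm:obl}
For $k\ge2$ and oblivious proposals, there is an action scheme with expected utility at least $\opt/(2e)$ for $\princ$, whatever the utilities of $\agent$ are.
\end{theorem}

\begin{proof}
Let $E=F$ be a union of classes, and let $\kappa=1/2$ and $q_\omega=g_i$. By Lemma~\ref{lem:ic}, the first proposal alone gives $\princ$
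\begin{equation}\label{eq:alone}
\frac12\sum_i\sum_{\omega\in E\cap\Omega_i}p_\omega b_\omega\prod_{j\ne i}(1-x_j).
\end{equation}
For a class $C\subseteq\Omega_i$ with probability $p_C$ and value $b_C$, let $z_C$ be the probability that $i$ is the first round attaining $\max_jb_{O_j}$, given $O_i\in C$. Let $y_i=\sum_{C\subseteq\Omega_i}p_Cz_C$. Then $\sum_iy_i=1$ and $\opt=\sum_Cp_Cz_Cb_C$.

Put each class $C\subseteq\Omega_i$ into $E$ independently with probability $z_C(1-e^{-y_i})/y_i$, or $0$ if $y_i=0$. Then $\E[1-x_j]=e^{-y_j}$. Since $(1-e^{-y})e^{-(1-y)}\ge y/e$, the expectation of~\eqref{eq:alone} is at least $\opt/(2e)$. Choose a set $E$ that attains this value. The choice does not involve the values $a_\omega$.
\end{proof}

\section{Discrepancy of Agent Utilities}\label{sec:alpha}

From now on $k=1$. The agent has \emph{$\alpha$-bounded utilities} if all $a_\omega$ are positive and within a factor $\alpha$ of each other. We work with a more general notion, which will also cover misalignment. A \emph{reference function} is a non-decreasing $w:(0,\infty)\to(0,\infty)$ such that $w(b)/b$ is non-increasing. An instance is \emph{$(\alpha,w)$-bounded} if
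\[
r_\omega:=a_\omega/w(b_\omega)\in[1,\alpha]\qquad\text{for all $\omega$ with }b_\omega>0.
\]
A constant $w$ corresponds to $\alpha$-bounded utilities. All $o(1)$ terms refer to $\alpha\to\infty$ and are independent of $n$, $w$ and the instance.

Both guarantees rest on the same two lemmas. Rescale the utilities of $\princ$, and the argument of $w$, so that $\opt=1$. Fix $\eps\in(0,1)$ and let $G=\{\omega\mid b_\omega\ge\eps\}$. Rescale the utilities of $\agent$, and $w$, so that $w(\eps)=1$. Then
\begin{equation}\label{eq:sandwich}
r_\omega\le a_\omega\le r_\omega b_\omega/\eps\qquad\text{for }\omega\in G.
\end{equation}
For $X\subseteq G$ write $a(X)=\sum_{\omega\in X}p_\omega a_\omega$ and $b(X)=\sum_{\omega\in X}p_\omega b_\omega$. Note that $b(G)\ge1-\eps$. We write $X_{<i}$, $X_{\ge i}$ and $X_{>i}$ for the parts of $X$ in the indicated rounds.

For conscious proposals, every subset of $G$ is \emph{admissible}. For semi-oblivious proposals, the admissible sets are the unions of classes in $G$. Let $D>0$ be the largest utility $\princ$ can obtain by accepting exactly the options of an admissible set. We assume $D<\eps$ and put $D'=D/(1-D/\eps)$.

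\begin{lemma}\label{lem:basic}
Every admissible $E$ satisfies $b(E^+)\le D'$. Moreover, $W_i(E)\le\alpha D/\eps$ and $W_i(E)\le a(E_{\ge i})$ for all $i$.
\end{lemma}

\begin{proof}
Let $\agent$ propose the first option of $E^+$. This best response gives $\princ$ at most $D$. Every accepted option is worth at least $\eps$ to her, so each round is reached with probability at least $1-D/\eps$. Hence $(1-D/\eps)\,b(E^+)\le D$. By~\eqref{eq:sandwich}, $W_i(E)\le W_1(E)\le\alpha D/\eps$. The last bound follows from~\eqref{eq:W}.
\end{proof}

\begin{lemma}\label{lem:interval}
For every admissible $X$ and $y>0$,
\[
b(\{\omega\in X\mid a_\omega\ge y\})\le D'\Bigl(1+\frac{a(X)}{y}\Bigr).
\]
\end{lemma}

\begin{proof}
Go through the rounds backward and cut them into intervals. Close an interval as soon as the part $E$ of $X$ inside it has $a(E)>y$. This creates at most $1+a(X)/y$ intervals. For each such part $E$ and each round $i$ of its interval, $W_{i+1}(E)\le a(E_{>i})\le y$. So $E^+$ contains all options of $E$ with $a_\omega\ge y$. Apply Lemma~\ref{lem:basic} to each part.
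\end{proof}

\subsection{Conscious Proposals}

\begin{theorem}\label{thm:conscious}
Every $(\alpha,w)$-bounded instance has a deterministic action scheme with expected utility at least $(1-o(1))\frac{\ln\ln\alpha}{\ln\alpha}\opt$ for $\princ$. For every $w$ there are $(\alpha,w)$-bounded instances with positive utilities in which no action scheme obtains more than $(1+o(1))\frac{\ln\ln\alpha}{\ln\alpha}\on$.
\end{theorem}

\begin{proof}
Let $\ell=\ln\alpha/\ln\ln\alpha$ and $\eps=1/\ln\ln\alpha$. We may assume $D\le1/\ell$. Then $D=(1-o(1))D'$, and $D'\le2/\ell$ for large $\alpha$. Let $K=\eps^2\ell/2$, so that $\ln K=(1-o(1))\ln\ln\alpha$. Partition $G$ into the bins
\[
X_j=\{\omega\in G\mid K^j\le r_\omega<K^{j+1}\},\qquad j\ge0.
\]
At most $1+\ln\alpha/\ln K=(1+o(1))\ell$ of them are non-empty. By~\eqref{eq:sandwich}, all options of $X_j$ have $a_\omega\ge K^j$, and $a(X_j)\le K^{j+1}b(X_j)/\eps$. Lemma~\ref{lem:interval} with $y=K^j$ gives
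\[
b(X_j)\le D'+\frac{D'K}{\eps}\,b(X_j)\le D'+\eps\,b(X_j).
\]
Summing over the bins yields $(1-\eps)^2\le(1+o(1))\ell D'$, which proves the guarantee.

For the impossibility result, let $n$ be the largest integer with $(n\ln^2n)^{n-1}\le\alpha$. Then $n=(1+o(1))\ell$. Put $L=\ln n$ and $p=1/(nL)$. With probability $p$, round $i$ offers a good option with $b=1$ and $r=(L/p)^{i-1}$. Otherwise it offers an option with $b=p/n$ and $r=1$. We have $\on\ge np(1-np)=(1-o(1))np$.

Let $\varphi_j$ be the acceptance probability of the good option in round $j$. Let $i$ be the first round in which $\agent$ proposes a good option, if there is one. For $j>i$ he could have waited for round $j$, so $1\ge p\,\varphi_j(L/p)^{j-i}\ge\varphi_jL^{j-i}$. Thus $\princ$ obtains at most $p\sum_{j\ge i}\varphi_j+p/n\le(1+o(1))p$.
\end{proof}

\subsection{Semi-Oblivious Proposals}

Now $\princ$ cannot separate options of one class. In the hard instance, each valuable class hides a rare option that $\agent$ likes very much.

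\begin{theorem}\label{thm:semiUB}
For every $w$ there are $(\alpha,w)$-bounded instances with positive utilities in which no action scheme for semi-oblivious proposals obtains more than $\frac{2+o(1)}{\sqrt\alpha}\on$.
\end{theorem}

\begin{proof}
Let $p=1/\alpha$, $\pi=1/\sqrt\alpha$ and $n=\lceil\alpha\ln\alpha\rceil$, so that $np\pi=o(1)$. With probability $p$, round $i$ offers a good option of value $b_i=(1-p)^{i-1}$ for $\princ$. Given this, $r=\alpha$ with probability $\pi$, and $r=1$ otherwise. With probability $1-p$, the round offers an option with $b=\alpha^{-2}$ and $r=1$. Taking the first good option shows $\on\ge\sum_{i=1}^np(1-p)^{2(i-1)}=1/2-o(1)$.

Let $\varphi_i$ be the acceptance probability of the good class in round $i$. Let $t$ be the first round in which $\agent$ proposes a good option with $r=1$. If there is none, $\princ$ obtains at most $\pi\sum_ipb_i+\alpha^{-2}\le\pi+\alpha^{-2}$. Otherwise, good options contribute at most $\pi\sum_{i<t}pb_i=\pi(1-b_t)$ before round $t$, and at most $p$ in round $t$. In round $t$, the agent could have waited for the next option with $r=\alpha$. Hence
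\[
w(b_t)\ge(1-np\pi)\sum_{j>t}p\pi\varphi_j\,\alpha\,w(b_j).
\]
Since $w(b_j)/w(b_t)\ge b_j/b_t$ for $j>t$, this gives $\sum_{j>t}p\varphi_jb_j\le\pi b_t/(1-np\pi)$. In total, $\princ$ obtains at most $\pi/(1-np\pi)+p+\alpha^{-2}=(1+o(1))\pi$.
\end{proof}

The matching scheme mirrors this argument. It accepts all of $G$ up to some round, and profits there from the options that are very good for $\agent$. From that round on it accepts a small set, all of whose options $\agent$ is willing to propose.

\begin{theorem}\label{thm:semiLB}
For semi-oblivious proposals, every $(\alpha,w)$-bounded instance has a deterministic action scheme with expected utility at least $\frac{2-o(1)}{\sqrt\alpha}\opt$ for $\princ$.
\end{theorem}

We set $\eps=\alpha^{-1/20}$, so that $1/\sqrt\alpha=\eps^{10}$. We may assume that $\alpha$ is large and $D\le2/\sqrt\alpha$. Then $D'\le3\eps^{10}$ and $D=(1-o(1))D'$. Let $A=2\sqrt\alpha/\eps$, and call $\omega\in G$ \emph{large} if $r_\omega\ge A$. By Lemma~\ref{lem:basic} and~\eqref{eq:sandwich}, every large option of an admissible set $E$ lies in $E^+$. Let $Z_i$ be the value $b(\cdot)$ of the set of large options in rounds before $i$. Taking $E=G$ shows
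\[
0=Z_1\le\dots\le Z_{n+1}\le D'.
\]
Taking $E=G\cap\Omega_i$ shows $b(G\cap\Omega_i)\le D'$ for each $i$.

For a class $C\subseteq G$, let $p_C$ be its probability and $b_C$ its value for $\princ$. Conditioned on $C$, let $\mu_C$ be the mean of $r$, and let $\pi_C$ be the probability of a large option.

\begin{lemma}\label{lem:regular}
There is an admissible set $R$ with $b(G\setminus R)=O(\eps)$ such that every class $C\subseteq R\cap\Omega_i$ satisfies
\begin{enumerate}
\item[(a)] $Z_{i+1}-Z_i\le\eps D'$,
\item[(b)] $\mu_C\le3\eps^2\sqrt\alpha+\alpha\pi_C$,
\item[(c)] $b_C\le(1+\eps)\,\mu_C\,\bigl((1+\eps)D'-Z_i\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We bound the value of the classes that violate each condition.

(a) At most $1/\eps$ rounds violate it, and their total value is at most $D'/\eps=O(\eps)$.

(b) Let $y=\eps^2\sqrt\alpha$, and let $X$ be the union of the classes $C\subseteq G$ with $\Pr[r\ge y\mid C]>\eps^3$. Every other class has $\mu_C\le y+\eps^3A+\alpha\pi_C$, which is (b). Splitting $X$ into large and other options, \eqref{eq:sandwich} gives $a(X)\le(A\,b(X)+\alpha D')/\eps$. By Lemma~\ref{lem:interval},
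\[
\eps^3\,b(X)\le D'+\frac{D'\,(A\,b(X)+\alpha D')}{\eps y}\le3\eps^{10}+6\eps^6\,b(X)+9\eps^7.
\]
Hence $b(X)=O(\eps^4)$.

(c) Group the violating classes $C\subseteq\Omega_i$ by the integers $j,l\ge0$ with
\[
(1+\eps)^j\le\mu_C<(1+\eps)^{j+1}\qquad\text{and}\qquad l\eps D'\le Z_i<(l+1)\eps D'.
\]
There are $O(\eps^{-2}\ln\alpha)$ groups. Let $Y$ be the union of a non-empty group. Put $\mu_0=(1+\eps)^j$ and $t=D'-l\eps D'\ge0$, and let $b_0$ be the smallest value $b_C$ in the group. Since (c) fails, $b_0>(1+\eps)\mu_0t$.

We claim that $b(Y)\le t$. If not, let $i$ be the last round with $b(Y_{\ge i})>t$. This round contains a class of the group, so $Z_i\ge l\eps D'$. Also $b(Y_{>i})\le t$. Consider $E=G_{<i}\cup Y_{\ge i}$. As $w(b)/b$ is non-increasing, for every $i'\ge i$ we have
\[
W_{i'+1}(E)\le a(Y_{>i})=\sum_{C\subseteq Y_{>i}}p_C\,\mu_C\,w(b_C)\le(1+\eps)\mu_0\,\frac{w(b_0)}{b_0}\,t\le w(b_0).
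\]
Every option of $Y$ has $a_\omega\ge w(b_0)$. So $E^+$ contains all of $Y_{\ge i}$, as well as the large options before round $i$. Therefore $b(E^+)>Z_i+t\ge D'$, which contradicts Lemma~\ref{lem:basic}.

Thus each group has value at most $D'$. All groups together have value $O(\eps^8\ln\alpha)=O(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semiLB}]
We bound $M=\sum_{C\subseteq R}p_Cb_C^2$ from both sides. Apply (c) to one factor $b_C$, and then apply (b). Since $\sum_{C\subseteq R\cap\Omega_i}p_Cb_C\pi_C\le Z_{i+1}-Z_i$, we get
\[
M\le O(\eps^2)\,b(R)+(1+\eps)\,\alpha\sum_{i:\,R\cap\Omega_i\ne\emptyset}(Z_{i+1}-Z_i)\bigl((1+\eps)D'-Z_i\bigr).
\]
The first term is $O(\eps)M$, because $b(R)\le M/\eps$. By (a), the sum is at most $\int_0^{D'}((1+2\eps)D'-z)\,dz$. Hence
\begin{equation}\label{eq:M}
M\le(1+O(\eps))\,\alpha D'^2/2.
\end{equation}

Let $B$ be the largest value for $\princ$ among the options of $R$ that arrive, or $0$ if none does. Then $\E[B]\ge1-\eps-b(G\setminus R)=1-O(\eps)$. In each round, an option of $R$ arrives with probability at most $D'/\eps\le\eps$, and $1-x\ge e^{-x/(1-\eps)}$ for $0\le x\le\eps$. Therefore
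\[
\Pr[B>t]\le1-e^{-\Lambda(t)},\qquad\text{where }\Lambda(t)=\frac1{1-\eps}\sum_{C\subseteq R:\,b_C>t}p_C.
\]
By concavity, $1-e^{-\Lambda}\le u\Lambda+1-u+u\ln u$ for $0<u\le1$. For $u>1$ we have $1-e^{-\Lambda}\le u\Lambda$. Using $u=t/2$ and integrating over $t$,
\[
\E[B]\le\int_0^\infty\frac t2\,\Lambda(t)\,dt+2\int_0^1(1-u+u\ln u)\,du=\frac{M}{4(1-\eps)}+\frac12.
\]
So $M\ge2-O(\eps)$. Together with~\eqref{eq:M}, this gives $D'\ge(2-O(\eps))/\sqrt\alpha$.
\end{proof}

\section{Misalignment of Principal and Agent Utility}\label{sec:beta}

Following~\cite{BHHS}, the two parties have \emph{$\beta$-bounded utilities} if all utilities are positive and the quotients $a_\omega/b_\omega$ of any two options differ by a factor of at most $\beta$. The results of the previous section determine the optimal ratios in this setting as well.

\begin{corollary}
For one proposal and $\beta$-bounded utilities, the optimal worst-case ratio is $(1+o(1))\ln\ln\beta/\ln\beta$ for conscious proposals and $(2+o(1))/\sqrt\beta$ for semi-oblivious proposals, as $\beta\to\infty$. This holds against both $\on$ and $\opt$, and for both deterministic and randomized action schemes.
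\end{corollary}

\begin{proof}
An instance with $\beta$-bounded utilities is $(\beta,w)$-bounded for $w(b)=b\cdot\min_\omega a_\omega/b_\omega$. So the guarantees of Theorems~\ref{thm:conscious} and~\ref{thm:semiLB} apply. Conversely, for $w(b)=b$ and $\alpha=\beta$, the hard instances of Theorems~\ref{thm:conscious} and~\ref{thm:semiUB} have $\beta$-bounded utilities. The guarantees use deterministic schemes and the larger benchmark $\opt$. The impossibility results allow randomization and use the smaller benchmark $\on$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ABHM26a} H.~Abdi, K.~Banihashem, M.~Hajiaghayi, and D.~Mittal. Optimal matroid prophets against almighty adversaries and delegation. arXiv:2611.30933, 2026.

\bibitem{ABHM26b} H.~Abdi, K.~Banihashem, M.~Hajiaghayi, and D.~Mittal. Improved downward-closed delegation bounds. arXiv:2611.33095, 2026.

\bibitem{AV10} M.~Armstrong and J.~Vickers. A model of delegated project choice. \emph{Econometrica}, 78(1), 2010.

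\bibitem{BD21} C.~Bechtel and S.~Dughmi. Delegated stochastic probing. In \emph{Proc.\ ITCS}, 2021.

\bibitem{BHHS} P.~Braun, N.~Hahn, M.~Hoefer, and C.~Schecker. Delegated online search. arXiv:2203.01084, 2022. Also in \emph{Proc.\ IJCAI}, pages 2528--2536, 2023, and \emph{Artificial Intelligence}, 334:104171, 2024. Bounds and notation are quoted from the arXiv version.

\bibitem{GS23} Y.~Guo and E.~Shmaya. Regret-minimizing project choice. arXiv:2309.00214, 2023.

\bibitem{HS25} M.~Hajiaghayi and S.~Shin. Algorithmic delegated choice: An annotated reading list. arXiv:2508.06562, 2025.

\bibitem{Hol84} B.~Holmstr\"om. On the theory of delegation. In \emph{Bayesian Models in Economic Theory}. North-Holland, 1984.

\bibitem{KK18} J.~Kleinberg and R.~Kleinberg. Delegated search approximates efficient search. In \emph{Proc.\ EC}, pages 287--302, 2018.

\bibitem{KS77} U.~Krengel and L.~Sucheston. Semiamarts and finite values. \emph{Bull.\ Amer.\ Math.\ Soc.}, 83(4), 1977.

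\bibitem{Liv21} V.~Livanos. Simple and optimal greedy online contention resolution schemes. arXiv:2111.13253, 2021.

\bibitem{SC84} E.~Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. \emph{Ann.\ Probab.}, 12(4), 1984.

\bibitem{SS87} S.~Spear and S.~Srivastava. On repeated moral hazard with discounting. \emph{Rev.\ Econom.\ Stud.}, 54(4), 1987.
\end{thebibliography}

\end{document}
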